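# Global Stability for the Output Entropy of Depolarizing Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** King proved that pure product inputs minimize the output Rényi entropy of $n$ depolarizing channels for every order $p\ge1$. Harrow and Montanaro showed that this theorem is stable for $p=2$, and asked about the other orders. Existing stability bounds omit $1<p<2$, and say nothing once the entropy exceeds its minimum by more than a constant.

We prove stability for all $p\in[1,\infty]$ and all sizes of the entropy gap. If the gap is $S$, then the input has weight $e^{-O(S)}$ on states that differ from one fixed product state on $O(S)$ sites. The constants do not depend on $n$ or $p$. For every $p>1$ the converse also holds, so we determine the gap of every input up to a constant factor. The same argument characterizes the acceptance probability of the product test up to a fixed power, in all local dimensions.

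## 1 Introduction

The depolarizing channel is the basic model of noise on a $d$-level quantum system. For $0<\lambda<1$, it is the map
$$\mathcal D(X)=\lambda X+(1-\lambda)\operatorname{tr}(X)\,I/d .$$
The noisiness of an output $\sigma$ is measured by its Rényi entropy $H_p(\sigma)=\frac1{1-p}\log\operatorname{tr}\sigma^p$. The limit $p=1$ is the von Neumann entropy, and $p=\infty$ is the min-entropy. All pure inputs to $\mathcal D$ give the same output entropy $h_p$. For a state $\rho$ on $n$ sites, define the *entropy gap*
$$\Delta_p(\rho):=H_p(\mathcal D^{\otimes n}(\rho))-n\,h_p .$$
Pure product states have gap zero. King [Kin03] proved that $\Delta_p(\rho)\ge0$ for all $\rho$ and all $p\ge1$, and thereby determined the classical capacity of $\mathcal D$.

Must an input with a small gap be nearly product? Let $\omega(\rho)$ be the largest fidelity of $\rho$ with a pure product state. Harrow and Montanaro [HM13] proved that for pure inputs, a small $\Delta_2$ forces $1-\omega=O(\Delta_2)$. This is the basis of their product test and of their proof that $\mathsf{QMA}(k)=\mathsf{QMA}(2)$. They asked whether such stability holds for the other Rényi entropies, and pointed out that inputs far from product are poorly understood. Bae et al. [BGL+16] treated $p=1$ and $p\ge2$ by a Taylor expansion of the output entropy.

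These results compare the gap with $1-\omega$, which never exceeds $1$. The gap itself can be linear in $n$. So they give no information about inputs whose gap is a large constant, or $\log n$, or $o(n)$.

### 1.1 Beyond product fidelity

One might hope that $\Delta_p\le S$ implies $\omega\ge e^{-O(S)}$. This is false. Take $n=2m$, and write $|T\rangle$ for the basis state with $1$ on the sites in $T$ and $0$ elsewhere. The state
$$\psi_m=m^{-1/2}\sum_{j=1}^m|\{j,m+j\}\rangle \tag{1}$$
has $\omega\le1/m$, but its gap is bounded for every $p>1$ (see Section 3). It differs from $|0^n\rangle$ on just two sites, whose location is in superposition. This suggests allowing a few exceptional sites.

**Definition 1.1.** For a product $a=a_1\otimes\dots\otimes a_n$ of unit vectors, let $N_a=\sum_i(I-a_ia_i^\dagger)$, where the $i$-th term acts on site $i$. This observable counts the sites that disagree with $a$. For $0<v\le1$, set
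$$F_v(\rho):=\max_a\operatorname{tr}\big(\rho\,v^{N_a}\big),\qquad F(\rho):=F_{1/2}(\rho).$$

Equivalently, $F(\rho)=\max_a\mathbb E_T\langle a_T|\rho_T|a_T\rangle$, where $T\subseteq[n]$ is uniformly random and $\rho_T$ is the reduced state on $T$. Note that $\omega\le F\le(1+\omega)/2$.

**Main result.** The quantity $\log(1/F)$ governs the entropy gap at every scale.

**Theorem 1.2.** *Let $d\ge2$ and $0<\lambda<1$. There is $c=c(d,\lambda)>0$ such that for every $n$, every $p\in[1,\infty]$ and every state $\rho$ on $(\mathbb C^d)^{\otimes n}$,*
$$\Delta_p(\rho)\ \ge\ c\,\log\frac1{F(\rho)} .$$
*Conversely, for each $p\in(1,\infty]$ there is $C=C(d,\lambda,p)$ such that $\Delta_p(\rho)\le C\log(1/F(\rho))$ for all $n$ and $\rho$.*

In particular $\Delta_p\ge\frac c2(1-\omega)$. This answers the question of Harrow and Montanaro for all $p\ge1$, and for mixed inputs as well as pure ones.

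Our second result concerns the product test, which applies the swap test to each pair of corresponding sites in two copies of $\rho$. It accepts with probability $P(\rho)=\mathbb E_T\operatorname{tr}\rho_T^2$.

**Theorem 1.3.** *For every state $\rho$ on $\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_n}$,*
$$P(\rho)^{120}\ \le\ F(\rho)\ \le\ P(\rho)^{1/2}.$$

So if a random half of the system has average purity $\varepsilon$, then one fixed product state has average fidelity $\varepsilon^{120}$ with a random half.

**Discussion & limitations.** We treat $p\ge1$, the range of King's theorem, and make no claim about $p<1$. The converse in Theorem 1.2 fails at $p=1$. Indeed, an equal mixture of a pure product state and the maximally mixed state has $F\ge1/2$, while $\Delta_1=\Omega(n)$ by concavity of the entropy. We have not optimized any constants.

### 1.2 Organization

Section 2 states three propositions and derives both theorems from them. Section 3 gives consequences and tightness examples. Section 4 discusses related work. The propositions are proved in Appendices B–D, using the preliminaries in Appendix A.

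## 2 Proof techniques

Both theorems pass through the moments of the overlap with a random product vector. Let $z_1,\dots,z_n$ be independent standard complex Gaussian vectors, one per site. Let $\gamma$ be their law, and let $z=z_1\otimes\dots\otimes z_n$. For $\rho\succeq0$ and $s\in[1,2]$, define
$$M_s(\rho):=\frac{\mathbb E_\gamma\langle z|\rho|z\rangle^s}{\Gamma(1+s)^n},\qquad \ell(s):=-\frac1s\log M_s(\rho).$$
Pure product states have $M_s=1$ for all $s$. Every state has $\ell(1)=0$. Since $\mathbb E(z_iz_i^\dagger)^{\otimes2}=I+\mathrm{SWAP}$, every state also has $M_2=P$.

Let $\psi$ be a purification of $\rho$ that uses one extra site. Integrating out the Gaussian at that site gives $M_s(\psi)=M_s(\rho)$. Also $F_v(\psi)\le F_v(\rho)$, because the extra tensor factor of $v^{N_a}$ is at most $I$. So it suffices to bound $F$ in terms of $\ell$ for pure states.

### 2.1 From output entropies to moments

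Write $\|\cdot\|_p$ for the Schatten norm. Let $\nu_p$ be the $p$-norm of the output of $\mathcal D$ on a pure state. Then
$$\Delta_p(\rho)=\frac1{1-1/p}\,\log\frac{\nu_p^n}{\|\mathcal D^{\otimes n}(\rho)\|_p}. \tag{2}$$

**Proposition 2.1.** *There is $c_1=c_1(d,\lambda)\in(0,1/4]$ with the following property. Let $1<p<\infty$ and $s=1+c_1(1-1/p)$. Then for every $n$ and every $\rho\succeq0$ on $(\mathbb C^d)^{\otimes n}$,*
$$\|\mathcal D^{\otimes n}(\rho)\|_p\le\nu_p^n\,M_s(\rho)^{1/s}.$$

With $s=1$ this would be King's theorem. We follow his decomposition of $\mathcal D$, and observe that one of its terms has slack. The slack is proportional to the impurity of a certain single-site state. The cost of raising $s$ above $1$ is proportional to the same impurity, so one pays for the other.

### 2.2 From moments to a product state

Fix a pure state $\psi$. Put $f(z)=\langle\psi,z_1\otimes\dots\otimes z_n\rangle$, and let $\mu_s$ be the probability measure with density proportional to $|f|^{2s}$ relative to $\gamma$.

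The function $f$ is linear in each $z_i$. So the conditional law of $z_i$ given all the other coordinates is always the same law, up to a rotation. As a result, the *dual total correlation* $\delta(s)$ of $\mu_s$ can be computed exactly (Lemma A.2):
$$\delta(s)=s^2\,\ell'(s)\ \ge0. \tag{3}$$
Thus $\ell$ is nondecreasing. Moreover, a bound on a single moment yields some $s$ at which $\mu_s$ has small dual total correlation. From such a measure we can extract a product state.

**Proposition 2.2.** *For every pure state and every $s\in[1,2]$, we have $\log(1/F_{1/s})\le\ell(s)+22\,\delta(s)$.*

To find the product state, split the sites into two random halves and use a sample of each half to predict the directions in the other. The two predictions must fit together. We arrange this by resampling along a four-cycle.

We will change the parameter $v$ using two facts. First, $F_v$ is nondecreasing in $v$. Second, $F_{v^k}\ge F_v^k$ for real $k\ge1$, by Jensen's inequality.

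**Proof of Theorem 1.3.** The upper bound follows from $\langle a_T|\rho_T|a_T\rangle\le(\operatorname{tr}\rho_T^2)^{1/2}$ and Jensen's inequality.

For the lower bound, assume that the state is pure. Let $L=\log(1/P)=2\ell(2)$. By (3), $\int_{3/2}^2\delta(s)s^{-2}\,ds\le L/2$. Since $\int_{3/2}^2s^{-2}ds=1/6$, some $s\in[3/2,2]$ has $\delta(s)\le3L$. Proposition 2.2 gives
$$\log(1/F_{2/3})\le\log(1/F_{1/s})\le66.5\,L.$$
Finally $(2/3)^{7/4}\le1/2$, so $F\ge F_{2/3}^{7/4}\ge P^{120}$. ∎

### 2.3 Reaching the von Neumann entropy

As $p\to1$, the exponent $s$ in Proposition 2.1 tends to $1$. Proposition 2.2 then becomes useless, since $F_1=1$. The next result carries information from small $s$ to a fixed moment.

**Proposition 2.3.** *For every pure state and every $s\in[1,3/2]$, we have $\ell(3/2)\le\ell(s)+7\,\delta(s)$.*

The proof rescales each $z_i$ by a complex number $\zeta$, orthogonally to a direction predicted from the earlier coordinates. The effect near $\zeta=1$ is controlled by $\delta(s)$. The three-circles theorem extends this control to $|\zeta|=1/2$, where a hypercontractive estimate applies.

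**Corollary 2.4.** *For every state $\rho$ and every $s\in[1,3/2]$,*
$$\ell(s)\ \ge\ \frac{s-1}{14000}\,\log\frac1{F(\rho)} .$$

*Proof.* Assume that the state is pure. For $u\in[1,s]$, Proposition 2.3 and (3) give $\ell(3/2)\le\ell(s)+16\,\ell'(u)$. Integrating over $u$ yields $(s-1)\ell(3/2)\le17\,\ell(s)$.

Next, some $u\in[5/4,3/2]$ has $\ell'(u)\le4\ell(3/2)$, and hence $\delta(u)\le9\ell(3/2)$. Proposition 2.2 gives $\log(1/F_{4/5})\le199\,\ell(3/2)$. Since $(4/5)^4\le1/2$, we get $\log(1/F)\le796\,\ell(3/2)$. The claim follows because $17\cdot796<14000$. ∎

**Proof of Theorem 1.2.** Let $1<p<\infty$, and take $s$ as in Proposition 2.1. By (2) and Corollary 2.4,
$$\Delta_p(\rho)\ \ge\ \frac{\ell(s)}{1-1/p}\ =\ \frac{c_1\,\ell(s)}{s-1}\ \ge\ \frac{c_1}{14000}\log\frac1{F(\rho)} .$$
The constant does not depend on $p$, so the cases $p=1$ and $p=\infty$ follow by continuity.

For the converse, fix a product vector $a$, let $1<p<\infty$, and put $B_i=\mathcal D(a_ia_i^\dagger)^{p-1}$. The Schatten norm dual to $p$ takes the value $\nu_p^{p-1}$ on $B_i$. The operator $\mathcal D(B_i)$ has eigenvalue $\nu_p^p$ on $a_i$. On $a_i^\perp$ it has a smaller positive eigenvalue $v\nu_p^p$, where $v=v(d,\lambda,p)\in(0,1)$. Since $\mathcal D$ is self-adjoint, Hölder's inequality against $\bigotimes_iB_i$ gives
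$$\|\mathcal D^{\otimes n}(\rho)\|_p\ge\nu_p^n\operatorname{tr}(\rho\,v^{N_a}).$$
The same holds for $p=\infty$ with $B_i=a_ia_i^\dagger$. Now maximize over $a$, use $F_v\ge F^{\max(1,\log_2(1/v))}$, and apply (2). ∎

## 3 Additional results

First, Theorem 1.2 can be read as a statement about Hamming balls.

**Corollary 3.1.** *Suppose that $\Delta_p(\rho)\le S$ for some $p\in[1,\infty]$, and let $k=1+S/(c\log2)$. Then there is a product vector $a$ such that measuring $N_a$ on $\rho$ gives a value at most $k$ with probability at least $2^{-k}$.*

*Proof.* For the maximizing $a$, we have $2^{1-k}\le F(\rho)\le\Pr[N_a\le k]+2^{-k}$. ∎

For each fixed $p>1$, the radius and the exponent of the weight both have the right order.

*Radius.* The state $\psi_m$ in (1) has $N_{0^n}=2$, so $F\ge1/4$ and $\Delta_p=O(1)$. For a product vector $a$, put $x_i=|\langle1|a_i\rangle|^2$ and $t=\sum_ix_i$. Then
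$$|\langle a,\psi_m\rangle|\le m^{-1/2}\sum_j\sqrt{x_jx_{m+j}}\;e^{-(t-2)/2}\le m^{-1/2}\,\tfrac t2\,e^{1-t/2}\le m^{-1/2}.$$
Hence $\psi_m^{\otimes k}$ has gap $O(k)$. But for every $a$, it has $\Pr[N_a<k]\le k/m$, which tends to $0$ as $m\to\infty$.

*Weight.* Mix a pure product state of weight $2^{-k}$ with the maximally mixed state. The gap is $O(k)$. As $n\to\infty$, every ball of fixed radius has weight at most $2^{-k}+o(1)$.

Second, the case $p=1$ constrains ensembles that nearly achieve the capacity $\log d-h_1$.

**Corollary 3.2.** *For every ensemble of inputs $\rho_x$ to $\mathcal D^{\otimes n}$, the Holevo information of the outputs is at most*
$$n(\log d-h_1)-c\,\mathbb E_x\log\frac1{F(\rho_x)}.$$

*Proof.* The average output has entropy at most $n\log d$. Apply Theorem 1.2 to each $\rho_x$. ∎

## 4 Related work

**Additivity and stability.** Amosov, Holevo and Werner [AHW00] proved additivity for the depolarizing channel at integer orders, and King [Kin03] proved it for all $p\ge1$. The decomposition (8) and Lemma D.1 below are King's. The stability results closest to Theorem 1.2 are those of [HM13] and [BGL+16], discussed in the introduction.

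**The product test.** The connection between $P$ and overlaps with random product states appears in [HM13]. Soleimanifar and Wright [SW22] sharpened the analysis of the test. Beckey, Jeronimo and Wu [BJW26] determined the largest possible value of $P$ for each value of $\omega$. A bipartite pure state always has $P\ge1/2$, so no dimension-free bound in terms of $\omega$ can describe small acceptance probabilities.

**The swap norm.** For a function viewed as a pure state, $P^{1/4}$ is the swap norm of Bhangale, Khot, Liu and Minzer [BKLM24]. They proved an inverse theorem for it, for bounded functions and after random restrictions, with exponential loss. Their global theorem for three-wise correlations yields a product function times a low-degree function. They also gave a quadratic example similar to (1). The shape of our conclusion is the quantum counterpart of theirs.

**Entropy methods.** Dual total correlation is due to Han [Han78]. Austin [Aus20] showed that it controls decompositions into nearly product measures. Conditioning on random coordinates, as in Lemma A.2(c), is the idea behind correlation rounding [RT12]. The four-cycle construction comes from entropy proofs of cases of Sidorenko's conjecture [Sze14]. Differentiating a moment inequality in its exponent goes back to Gross [Gro75]. The last step of Appendix C is a variant of holomorphic hypercontractivity [Jan83, Car91].

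## A Preliminaries

Inner products are linear in the second argument. We write $\gamma$ for the standard complex Gaussian measure in any dimension, and all densities are relative to $\gamma$. For a unit vector $b$ and $z\sim\gamma$, the variable $|\langle b,z\rangle|^2$ is exponential with mean $1$.

For random vectors $U,V$, let $\mathsf K(U)=\mathrm{KL}(\mathrm{law}(U)\,\|\,\gamma)$ and $\mathsf K(U|V)=\mathsf K(U,V)-\mathsf K(V)$. Since $\gamma$ is a product measure, further conditioning can only increase $\mathsf K(U|V)$. The mutual information of $U$ and $V$ is $\mathsf K(U,V)-\mathsf K(U)-\mathsf K(V)\ge0$.

### A.1 The single-site laws

Fix $s\in[1,2]$. For a unit vector $b$, let $q_b$ be the law with density $|\langle b,z\rangle|^{2s}/\Gamma(1+s)$. Under $q_b$, the component of $z$ orthogonal to $b$ is a standard Gaussian on $b^\perp$, independent of $\langle b,z\rangle$. The quantity
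$$\kappa:=\mathrm{KL}(q_b\|\gamma)=s\,\tfrac{d}{ds}\log\Gamma(1+s)-\log\Gamma(1+s)$$
depends neither on $b$ nor on the dimension.

**Lemma A.1.** *Let $a,b$ be unit vectors and $t=|\langle a,b\rangle|^2$. Then*
$$\mathrm{KL}(q_b\|q_a)\le s^2(1-t)\qquad\text{and}\qquad1-\int\sqrt{q_aq_b}\,d\gamma\ \ge\ \frac{1-t}5 .$$

*Proof.* Let $x=|\langle b,z\rangle|^2$ and $y=|\langle a,z\rangle|^2$ with $z\sim\gamma$. The Laguerre polynomials $L_k$ form an orthonormal basis for the exponential law. The classical Hille–Hardy formula states that $\mathbb E[L_j(x)L_k(y)]=\mathbf 1_{j=k}\,t^k$.

The $k$-th Laguerre coefficient of $x^s/\Gamma(1+s)$ is $(-1)^k\binom sk$. For $k\ge1$, that of $\log x$ is $-1/k$. Hence
$$\mathrm{KL}(q_b\|q_a)=\frac{s\,\mathbb E[x^s(\log x-\log y)]}{\Gamma(1+s)}=s\sum_{k\ge1}(-1)^{k+1}\binom sk\frac{1-t^k}k .$$
The first term is $s^2(1-t)$. All later terms are nonpositive, because $1\le s\le2$.

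Now let $u_k$ be the coefficients of $x^{s/2}/\sqrt{\Gamma(1+s)}$. Then $\sum_ku_k^2=1$. Also $u_0^2=\Gamma(1+s/2)^2/\Gamma(1+s)$ decreases in $s$, so $u_0^2\le\pi/4<4/5$. Therefore
$$1-\int\sqrt{q_aq_b}\,d\gamma=\sum_{k\ge1}u_k^2(1-t^k)\ge\frac{1-t}5.\qquad∎$$

### A.2 Dual total correlation and prediction

Fix a pure state, with $f$ and $\mu=\mu_s$ as in Section 2.2. Write $f(z)=\langle w_i,z_i\rangle$, where $w_i$ depends only on the other coordinates $z_{-i}$. Put $b_i=w_i/\|w_i\|$. Since $f$ is a nonzero polynomial, $b_i$ is defined almost everywhere, and $\mu$ and $\gamma$ have the same null sets.

Under $\mu$, the conditional law of $z_i$ given $z_{-i}$ is exactly $q_{b_i}$. The dual total correlation of $\mu$ is therefore
$$\delta:=\sum_i\mathsf K(z_i|z_{-i})-\mathsf K(z)=n\kappa-\mathsf K(z).$$
For $T\subseteq[n]\setminus\{i\}$, define
$$e_i(T):=\kappa-\mathsf K(z_i|z_T)=\mathbb E\,\mathrm{KL}\big(q_{b_i}\,\big\|\,\mathrm{law}(z_i|z_T)\big).$$
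This is nonnegative, and nonincreasing in $T$.

**Lemma A.2.** *The following hold.*

- *(a) $\delta(s)=s^2\ell'(s)$.*
- *(b) For every ordering of the sites, $\delta=\sum_ie_i(\{j:j\text{ precedes }i\})$. In particular $\delta\ge0$.*
- *(c) If each $T_i$ is a uniformly random subset of $[n]\setminus\{i\}$, then $\sum_i\mathbb E\,e_i(T_i)\le2\delta$.*
- *(d) For every partition $[n]=A\sqcup B$, the mutual information of $z_A$ and $z_B$ is at most $\delta$.*

*Proof.* (a) Let $Z(s)=\mathbb E_\gamma|f|^{2s}$. Then $\mathsf K(z)=s(\log Z)'-\log Z$. Since $n\log\Gamma(1+s)-\log Z=s\ell$, we get $\delta=s(s\ell)'-s\ell=s^2\ell'$.

(b) This is the chain rule for $\mathsf K(z)$.

(c) Order the sites by independent uniform times in $[0,1]$. By (b), $\delta=\int_0^1\sum_i\mathbb E\,e_i(T_{i,t})\,dt$, where $T_{i,t}$ contains each other site independently with probability $t$. The integrand is nonnegative and nonincreasing. So $\delta$ is at least half its value at $t=1/2$.

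(d) The chain rule gives $\mathsf K(z_A|z_B)\le|A|\kappa$ and $\mathsf K(z_B|z_A)\le|B|\kappa$. The mutual information equals $\mathsf K(z_A|z_B)+\mathsf K(z_B|z_A)-\mathsf K(z)$. ∎

**Lemma A.3.** *For every $T\subseteq[n]\setminus\{i\}$, there is a unit vector $a_i$, depending only on $z_T$, such that*
$$\mathbb E_\mu\big[1-|\langle a_i,b_i\rangle|^2\big]\le5\,e_i(T).$$

*Proof.* Condition on $z_T$. Let $b,b'$ be independent copies of $b_i$, let $\bar q=\mathbb E\,q_b$ be the conditional density of $z_i$, and let $\sigma=\mathbb E\,bb^\dagger$. Relative entropy dominates the squared $L^2$ distance between square roots of densities. Hence, by Lemma A.1,
$$\mathbb E\,\mathrm{KL}(q_b\|\bar q)\ \ge\ \mathbb E\big\|\sqrt{q_b}-\sqrt{\bar q}\big\|_2^2\ \ge\ \tfrac12\,\mathbb E\big\|\sqrt{q_b}-\sqrt{q_{b'}}\big\|_2^2\ \ge\ \frac{1-\operatorname{tr}\sigma^2}5 .$$
Take $a_i$ to be a top eigenvector of $\sigma$, chosen measurably. Then $\mathbb E|\langle a_i,b\rangle|^2=\lambda_{\max}(\sigma)\ge\operatorname{tr}\sigma^2$. Now average over $z_T$. ∎

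## B Extracting a product state (proof of Proposition 2.2)

We first show that it is enough to find a measure close to both $\mu$ and a product of single-site laws.

**Lemma B.1.** *Let $a$ be a product of unit vectors, and let $r=\bigotimes_iq_{a_i}$. For every probability measure $\pi$,*
$$\log\frac1{F_{1/s}}\ \le\ \ell(s)+\frac1s\,\mathrm{KL}(\pi\|\mu)+\Big(1-\frac1s\Big)\mathrm{KL}(\pi\|r),$$
*provided that both divergences are finite.*

*Proof.* Since $\Gamma(s)/\Gamma(1+s)=1/s$,
$$\mathbb E_{q_{a_i}}\frac{z_iz_i^\dagger}{|\langle a_i,z_i\rangle|^2}=a_ia_i^\dagger+\frac1s\,(I-a_ia_i^\dagger).$$
Put $\phi=\log\big(|f|^2/\prod_i|\langle a_i,z_i\rangle|^2\big)$. Then $\mathbb E_re^\phi=\langle\psi|s^{-N_a}|\psi\rangle\le F_{1/s}$. Comparing densities shows that $\phi=\frac1s\log\frac{d\mu}{dr}-\ell(s)$. The Gibbs variational inequality now gives
$$\log F_{1/s}\ \ge\ \mathbb E_\pi\phi-\mathrm{KL}(\pi\|r)\ =\ \frac{\mathrm{KL}(\pi\|r)-\mathrm{KL}(\pi\|\mu)}s-\ell(s)-\mathrm{KL}(\pi\|r).\qquad∎$$

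**Proof of Proposition 2.2.** By Lemma A.2(c), there is a partition $[n]=A\sqcup B$ with
$$\sum_{i\in A}e_i(B)+\sum_{i\in B}e_i(A)\le2\delta .$$
Let $(X,Y)=(z_A,z_B)\sim\mu$. Write $\mathsf K_0=\mathsf K(X,Y)=n\kappa-\delta$. By Lemma A.2(d), the mutual information $\iota$ of $X$ and $Y$ is at most $\delta$.

Lemma A.3 provides vectors $a_i=a_i(Y)$ for $i\in A$, and $a_i=a_i(X)$ for $i\in B$. By Lemma A.1, their total error satisfies
$$\mathcal E:=\sum_i\mathbb E\,\mathrm{KL}(q_{b_i}\|q_{a_i})\le10s^2\delta. \tag{4}$$

*The four-cycle.* Let $X'$ be a conditionally independent copy of $X$ given $Y$. Then let $Y'$ be a conditionally independent copy of $Y$ given $(X,X')$. Each of the four pairs $(X,Y)$, $(X',Y)$, $(X,Y')$ and $(X',Y')$ has law $\mu$.

Conditional independence gives $\mathsf K(X,X',Y)=2\mathsf K_0-\mathsf K(Y)$. It also gives
$$\mathsf K(X,X',Y,Y')=2\mathsf K(X,X',Y)-\mathsf K(X,X')\le4\mathsf K_0-2\mathsf K(Y)-2\mathsf K(X)=2\mathsf K_0+2\iota .$$
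Therefore
$$\mathsf K(X',Y'\,|\,X,Y)\le\mathsf K_0+2\delta. \tag{5}$$

Let $\pi$ be the conditional law of $z'=(X',Y')$ given $(X,Y)$, and let $r=\bigotimes_iq_{a_i}$. Both are functions of $(X,Y)$.

*Distance to $\mu$.* The average of $\pi$ is $\mu$. So (5) gives
$$\mathbb E\,\mathrm{KL}(\pi\|\mu)=\mathsf K(X',Y'|X,Y)-\mathsf K_0\le2\delta .$$

*Distance to $r$.* For $i\in A$, the vector $a_i$ depends only on $Y$, and $(X',Y)\sim\mu$. For $i\in B$, it depends only on $X$, and $(X,Y')\sim\mu$. In both cases $(a_i,z_i')$ has the same law as $(a_i,z_i)$. Since $a_i$ is determined by $z_{-i}$,
$$\mathbb E\log q_{a_i}(z'_i)=\kappa-\mathbb E\,\mathrm{KL}(q_{b_i}\|q_{a_i}).$$
Summing over $i$ and using (5),
$$\mathbb E\,\mathrm{KL}(\pi\|r)\le\mathsf K_0+2\delta-n\kappa+\mathcal E=\delta+\mathcal E .$$

Finally, average Lemma B.1 over $(X,Y)$ and use (4):
$$\log\frac1{F_{1/s}}\le\ell(s)+\Big(1+\frac1s\Big)\delta+10s(s-1)\delta\le\ell(s)+22\delta .\qquad∎$$

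## C Changing the moment (proof of Proposition 2.3)

Fix $s\in[1,3/2]$. Apply Lemma A.3 at each site $j$ with $T=\{1,\dots,j-1\}$. By Lemma A.2(b), we obtain vectors $a_j=a_j(z_{<j})$ with
$$S:=\sum_j\mathbb E_\mu\big[1-|\langle a_j,b_j\rangle|^2\big]\le5\delta .$$
For $\zeta\in\mathbb C$, define
$$R_j=a_ja_j^\dagger+\zeta\,(I-a_ja_j^\dagger),\qquad f_\zeta(z)=f(R_1z_1,\dots,R_nz_n).$$
The vectors $a_j$ are always computed from the original $z$, so $f_\zeta$ is a polynomial in $\zeta$. We bound $\mathbb E_\gamma|f_\zeta|^{2s}$ from below and from above.

**Lemma C.1.** *Some $\zeta$ with $|\zeta|=1/2$ satisfies $\mathbb E_\gamma|f_\zeta|^{2s}\ge4^{-sS}\,\mathbb E_\gamma|f|^{2s}$.*

*Proof.* Consider the polynomial $G(\zeta)=\mathbb E_\mu[f_\zeta/f]$. Hölder's inequality gives
$$|G(\zeta)|\le\|f_\zeta\|_{L^{2s}(\gamma)}\big/\|f\|_{L^{2s}(\gamma)}. \tag{6}$$
If $|\zeta|=1$, then each $R_j$ is a unitary determined by $z_{<j}$. So $(R_jz_j)_j$ again has law $\gamma$, and $|G(\zeta)|\le1$. Also $G(1)=1$.

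Differentiating at $\zeta=1$,
$$G'(1)=\sum_j\mathbb E_\mu\frac{\langle b_j,(I-a_ja_j^\dagger)z_j\rangle}{\langle b_j,z_j\rangle}.$$
Conditioning on $z_{-j}$ fixes $a_j$ and $b_j$. Since $\mathbb E_{q_b}[z/\langle b,z\rangle]=b$, it follows that $G'(1)=S$.

By Hadamard's three-circles theorem, $\Lambda(x)=\log\max_{|\zeta|=e^x}|G(\zeta)|$ is convex. We have $\Lambda(0)=0$, and $\Lambda(x)\ge\log|G(e^x)|=Sx+O(x^2)$ near $0$. For $x<x'<0$, convexity gives $\Lambda(x)\ge(x/x')\Lambda(x')$. Letting $x'\uparrow0$ shows that $\Lambda(x)\ge Sx$. Take $x=-\log2$ and apply (6). ∎

**Lemma C.2.** *Every $\zeta$ with $|\zeta|=1/2$ satisfies $\mathbb E_\gamma|f_\zeta|^{2s}\le\Gamma(1+s)^nM_{3/2}^{2s/3}$.*

*Proof.* We begin with a single site. Let $a$ be a unit vector, let $R=aa^\dagger+\zeta(I-aa^\dagger)$, and let $g=\langle a,z\rangle$. We claim that for every vector $w$,
$$\mathbb E_{q_a}\big|\langle w,Rz\rangle/g\big|^3\le\|w\|^3. \tag{7}$$

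Let $u=|\langle w,a\rangle|$, and let $v$ be the norm of the component of $w$ orthogonal to $a$. Then $|\langle w,Rz\rangle/g|$ has the law of $|u+v\tau/2|$. Here $\tau=h/g$, and $h$ is a standard complex Gaussian independent of $g$. The variable $\tau$ is rotation invariant, and
$$\mathbb E|\tau|^3=\frac{\Gamma(5/2)\,\Gamma(s-1/2)}{\Gamma(1+s)}\le\frac{3\pi}4\le2^{3/2}.$$
For $y\ge0$, the average of $|u+ye^{i\theta}|^4$ over $\theta$ is $u^4+4u^2y^2+y^4\le(u^2+2y^2)^2$. So the left side of (7) is at most $\mathbb E\,(u^2+v^2|\tau|^2/2)^{3/2}$. By Minkowski's inequality in $L^{3/2}$, this is at most $(u^2+v^2)^{3/2}$. This proves (7).

Now define functions $W_j\ge0$ of $z_{\le j}$ by
$$W_j^3=\Gamma(5/2)^{-(n-j)}\;\mathbb E_{z_{>j}\sim\gamma}\big|f(R_1z_1,\dots,R_jz_j,z_{j+1},\dots,z_n)\big|^3 .$$
Then $W_0^3=M_{3/2}$ and $W_n=|f_\zeta|$.

Fix $z_{<j}$, and write $f(R_1z_1,\dots,R_{j-1}z_{j-1},z_j,\dots,z_n)=\langle w,z_j\rangle$ with $w=w(z_{>j})$. Integrating out $z_j$ shows that $W_{j-1}^3=\Gamma(5/2)^{-(n-j)}\,\mathbb E\|w\|^3$. With $g=\langle a_j,z_j\rangle$, (7) and Fubini's theorem give $\mathbb E_{q_{a_j}}(W_j/|g|)^3\le W_{j-1}^3$. Since $2s\le3$,
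$$\mathbb E_\gamma\big[W_j^{2s}\,\big|\,z_{<j}\big]=\Gamma(1+s)\,\mathbb E_{q_{a_j}}(W_j/|g|)^{2s}\le\Gamma(1+s)\,W_{j-1}^{2s}.$$
Iterating over $j$ proves the lemma. ∎

**Proof of Proposition 2.3.** The two lemmas give $4^{-S}M_s^{1/s}\le M_{3/2}^{2/3}$. Taking logarithms,
$$\ell(3/2)\le\ell(s)+S\log4\le\ell(s)+7\delta.\qquad∎$$

## D Bounding the output norm (proof of Proposition 2.1)

Let $\beta=(1-\lambda)/d$ and $\alpha=\lambda+\beta$, so that $\nu_p^p=\alpha^p+(d-1)\beta^p$. For an operator $\tau$ on $\mathbb C^d\otimes\mathcal H$ and a vector $w\in\mathbb C^d$, write $\tau[w]=(w^\dagger\otimes I)\,\tau\,(w\otimes I)$.

### D.1 King's decomposition

Fix an orthonormal basis $e_1,\dots,e_d$. Call a vector *flat* if all its coordinates in this basis have modulus $1$. Let $u_1,\dots,u_d$ be the Fourier basis, multiplied by a diagonal unitary $U$ with independent uniform phases. Each $\sqrt d\,u_k$ is then a uniformly random flat vector. Define
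$$\Phi_U(X)=\lambda X+(1-\lambda)\sum_k\langle u_k|X|u_k\rangle\,u_ku_k^\dagger,$$
$$\Psi(X)=\sum_k\operatorname{tr}(E_kX)\,e_ke_k^\dagger,\qquad E_k=\lambda e_ke_k^\dagger+\beta I .$$
The maps $\mathcal D$, $\mathbb E_U\Phi_U$ and $\Psi$ all produce the same diagonal entries. They multiply the off-diagonal entries by $\lambda$, $\alpha$ and $0$ respectively. Hence
$$\mathcal D=(1-\theta)\,\mathbb E_U\Phi_U+\theta\,\Psi,\qquad\theta=\beta/\alpha. \tag{8}$$

**Lemma D.1** ([Kin03])**.** *For $\tau\succeq0$ and $1\le p<\infty$,*
$$\|(\Phi_U\otimes\mathrm{id})\tau\|_p\le\nu_p\max_k\big\|\tau[\sqrt d\,u_k]\big\|_p.$$

*Proof.* In the basis $(u_k)$, write the blocks of $\tau$ as $V_k^\dagger V_l$, and put $V=\bigoplus_kV_k$. Then $(\Phi_U\otimes\mathrm{id})\tau=V^\dagger(Q\otimes I)V$, where $Q$ has diagonal entries $1$ and off-diagonal entries $\lambda$. The matrix $Q$ has eigenvalue $d\alpha$ on the all-ones vector and $d\beta$ on its orthogonal complement. So $(Q^p)_{kk}=d^{p-1}\nu_p^p$.

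The Lieb–Thirring inequality [LT76] states that $\operatorname{tr}(V^\dagger BV)^p\le\operatorname{tr}[(VV^\dagger)^pB^p]$ for $B\succeq0$ and $p\ge1$. Therefore
$$\|(\Phi_U\otimes\mathrm{id})\tau\|_p^p\le d^{p-1}\nu_p^p\sum_k\|\tau[u_k]\|_p^p,$$
which implies the claim. ∎

### D.2 Using the slack

**Lemma D.2.** *There is $c_0=c_0(d,\lambda)\in(0,1)$ such that for every $1<p<\infty$ and every state $\sigma$ on $\mathbb C^d$,*
$$\|\mathcal D(\sigma)\|_p\le\nu_p\big(1-c_0(1-1/p)\,\eta\big),\qquad\text{where }\eta=1-\operatorname{tr}\sigma^2 .$$

*Proof.* Let $\sigma_*=\operatorname{diag}(\frac12,\frac12,0,\dots,0)$. Since $\eta\le2(1-\lambda_{\max}(\sigma))$, the state $\sigma$ is majorized by
$$\operatorname{diag}(1-\tfrac\eta2,\tfrac\eta2,0,\dots,0)=(1-\eta)\,e_1e_1^\dagger+\eta\,\sigma_*.$$
The map $\sigma\mapsto\|\mathcal D(\sigma)\|_p$ is convex and unitarily invariant. Hence $\|\mathcal D(\sigma)\|_p\le(1-\eta)\nu_p+\eta\|\mathcal D(\sigma_*)\|_p$.

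The difference $H_p(\mathcal D(\sigma_*))-h_p$ is positive and continuous on the compact interval $p\in[1,\infty]$. Let $g_0>0$ be its minimum. By convexity of the exponential,
$$\|\mathcal D(\sigma_*)\|_p/\nu_p\le e^{-(1-1/p)g_0}\le1-(1-1/p)(1-e^{-g_0}).$$
Take $c_0=1-e^{-g_0}$. ∎

Set $c_1=\theta c_0\beta^2\le1/4$ and $s=1+c_1(1-1/p)$.

**Lemma D.3.** *Let $\tau\succeq0$, and let $x$ be a random unit vector in $\mathbb C^d$. Suppose that*
$$\|\tau[w]\|_p\le\big(\mathbb E|\langle x,w\rangle|^{2s}\big)^{1/s}\qquad\text{for all }w\in\mathbb C^d.$$
*Then $\|(\mathcal D\otimes\mathrm{id})\tau\|_p\le\nu_p$.*

*Proof.* Let $\sigma=\mathbb E\,xx^\dagger$ and $\eta=1-\operatorname{tr}\sigma^2$. We use the decomposition (8) in an eigenbasis of $\sigma$, and write $\sigma_k$ for the eigenvalues.

Fix $w$ and put $Y=|\langle x,w\rangle|^2$. Its mean is $\langle w|\sigma|w\rangle$. Its variance is at most $\|w\|^4\,\mathbb E\|xx^\dagger-\sigma\|_2^2=\|w\|^4\eta$. Hölder's inequality gives $\mathbb EY^s\le(\mathbb EY)^{2-s}(\mathbb EY^2)^{s-1}$, so
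$$(\mathbb EY^s)^{1/s}\le\mathbb EY\cdot\exp\Big((s-1)\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\Big).$$
With $J=\exp((s-1)\eta/\beta^2)$, we conclude that
$$\|\tau[w]\|_p\le J\,\langle w|\sigma|w\rangle\qquad\text{whenever }\langle w|\sigma|w\rangle\ge\beta\|w\|^2. \tag{9}$$

A flat vector $w$ has $\langle w|\sigma|w\rangle=1$ and $\|w\|^2=d$, so (9) applies to it. Lemma D.1 then gives
$$\|(\Phi_U\otimes\mathrm{id})\tau\|_p\le J\nu_p\qquad\text{for every }U.$$

Next, let $\xi$ be a uniformly random flat vector and put $w_k=E_k^{1/2}\xi$. Then $\mathbb E\,w_kw_k^\dagger=E_k$, so
$$(\Psi\otimes\mathrm{id})\tau=\bigoplus_k\mathbb E\,\tau[w_k].$$
For every $\xi$ we have $\|w_k\|^2=\operatorname{tr}E_k=1$ and $\langle w_k|\sigma|w_k\rangle=\lambda\sigma_k+\beta\ge\beta$. So (9) applies again, and
$$\|(\Psi\otimes\mathrm{id})\tau\|_p\le J\Big(\sum_k(\lambda\sigma_k+\beta)^p\Big)^{1/p}=J\,\|\mathcal D(\sigma)\|_p .$$

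Combining these two bounds with (8) and Lemma D.2,
$$\|(\mathcal D\otimes\mathrm{id})\tau\|_p\le J\nu_p\big(1-\theta c_0(1-1/p)\eta\big)\le\nu_p .$$
The last step holds because $J=\exp(\theta c_0(1-1/p)\eta)$, by our choice of $s$. ∎

**Proof of Proposition 2.1.** We induct on $n$. For $n=0$, $\rho$ is a nonnegative scalar and the claim is an equality. Let $n\ge1$. By homogeneity, we may assume that $\rho$ is a state.

Purify $\rho$ with one extra site. For the purification, write $f=\langle w_1,z_1\rangle$ as in Appendix A.2, and let $x$ have the law of $b_1$ under $\mu_s$. Integrating out the Gaussians at the first site and at the extra site gives
$$M_s(\rho)=\frac{\mathbb E_\gamma\|w_1\|^{2s}}{\Gamma(1+s)^n},\qquad M_s(\rho[w])=\frac{\mathbb E_\gamma|\langle w_1,w\rangle|^{2s}}{\Gamma(1+s)^n}=M_s(\rho)\;\mathbb E|\langle x,w\rangle|^{2s}.$$
Now set
$$\tau=\frac{(\mathrm{id}\otimes\mathcal D^{\otimes(n-1)})(\rho)}{\nu_p^{\,n-1}M_s(\rho)^{1/s}} .$$
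The induction hypothesis, applied to each $\rho[w]$, says that $\tau$ and $x$ satisfy the assumption of Lemma D.3. The conclusion of that lemma is $\|\mathcal D^{\otimes n}(\rho)\|_p\le\nu_p^nM_s(\rho)^{1/s}$. ∎
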